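# Completeness and its Limits for !-Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper sets out to determine when the logic of !-graphs, which Merry proved sound, can be made complete. The answer depends on the *width* of an equation: the largest number of mutually non-nested !-boxes that share a vertex.

We first show that an equation of width at most two, with any amount of nesting, holds in a diagonalisable model if and only if its instances up to a computable size hold. The ZX- and ZH-calculi are such models, and the bound is independent of their phases. Adding one inference rule to a theory that is complete for concrete diagrams therefore makes it complete for all these equations. Finite verification was previously available for separated !-boxes, a condition that fails for the generalised bialgebra law.

We then show that the result is sharp in three respects. With three overlapping !-boxes, no effective sound logic is complete. In width two, the bound cannot be elementary. Finally, width two becomes undecidable for the W spider, which is not diagonalisable.

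## 1 Introduction

Proofs with string diagrams often concern a whole family of diagrams, drawn with ellipses. Dixon and Duncan [2] proposed replacing the ellipses by !-boxes, which mark subgraphs that may be repeated, and Kissinger, Merry and Soloviev [3] formalised the resulting !-graphs. Merry [1] built a logic on them, including a rule of !-box induction, and proved it sound: if $G\approx H$ is derivable from axioms $E$, then each concrete instance of $G\approx H$ follows from the concrete instances of $E$.

Since then, complete axiomatisations have been found for concrete diagrams in the ZX- and ZH-calculi [7, 8]. This makes the converse of Merry's theorem a natural question. If every instance of a !-graph equation can be proved, can the family be proved at once?

The strongest result we know in this direction is due to Miller-Bakewell [6]. He showed that a ZX, ZH or ZW equation can be verified from finitely many instances when its !-boxes are *separated*, meaning that any two are nested or have no edge between them. This is essentially the case of width one. His argument relies on a bounded number of wires leaving each copy of a box. That fails for the complete bipartite graphs in the generalised bialgebra law, the main worked example of [1], which has width two.

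Our first aim is to prove the converse in width two. For each such equation we compute a size up to which its instances need to be checked (Theorem 5.1), and this gives a sound and complete extension of Merry's logic (Theorem 5.3). Our second aim is to show that neither the width nor the class of models can be left unrestricted (Theorems 6.3 and 6.5). For equations with algebraic phases, validity behaves as follows.

| | width $\le 1$ | width $\le 2$ | width $\le 3$ |
|---|---|---|---|
| ZX, ZH | decidable [6] | **decidable, not elementary** | **undecidable** |
| ZW | decidable [6] | **undecidable** | **undecidable** |

Section 2 describes the instances of a !-graph and the models we use. Section 3 translates equations into identities between partition functions. Section 4 contains the main argument, which removes overlaps one at a time by means of a congruence modulo a prime. Section 5 derives the bound and the complete logic, and Section 6 proves the negative results. Sections 7 and 8 discuss related and further work.

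## 2 !-Graphs and their Values

We use the definitions of [1]. A !-graph consists of a string graph, made of node-vertices and wire-vertices, and a finite poset $P$ of boxes. We write $c\le b$ when $c$ is nested in $b$. The contents $B(b)$ of a box are *open*: every wire-vertex adjacent to $B(b)$ belongs to it, and only variable-arity edges leave it. The two sides of an equation $G\approx H$ have the same poset and the same boundary, and each boundary vertex lies in the same boxes on both sides.

Throughout, $\mathbb N$ contains $0$, we take $0^0=1$, and $\mathbf 1[\,\cdot\,]$ is the indicator of a condition.

### 2.1 Scopes and Layouts

An *upset* is an upward closed subset of $P$.

**Definition 2.1 (Scope and Width).** The *scope* of a node- or wire-vertex is the upset of boxes containing it. The *width* of a !-graph or equation is the size of the largest antichain contained in one of its scopes.

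By openness, the scope of a wire-vertex contains the scope of each of its neighbours. We give each edge the scope of a wire-vertex at one of its ends.

It will be easier to describe an instance by its copies than by the operations that produced them.

**Definition 2.2 (Layout).** A *layout* $X$ is a functor from $P$ to finite sets. It thus has a set $X_b$ for each box and compatible maps $X_c\to X_b$ for $c\le b$; an element *lies over* its images. Its *size* is $|X|=\sum_b|X_b|$.

For an upset $U$, a *position* $p\in X(U)$ is a family $(p_b)_{b\in U}$ with $p_b\in X_b$, such that $p_c$ lies over $p_b$ whenever $c\le b$. Its restriction to a smaller upset $V$ is written $p|V$. The set $X(\varnothing)$ has one element.

The string graph $G[X]$ has one copy of each vertex or edge of scope $U$ for each position in $X(U)$. Sources and targets are given by restricting positions.

For example, take two non-nested boxes $a$ and $b$, with a node in each and a wire between the nodes. The wire has scope $\{a,b\}$, and $G[X]$ is the complete bipartite graph on $X_a$ and $X_b$.

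**Lemma 2.3.** *Up to isomorphism, the concrete instances of $G\approx H$ are exactly the equations $G[X]\approx H[X]$.*

*Proof.* Let $b$ be a top-level box, and let $G'$ be the result of $n$ applications of $\mathrm{EXP}_b$ followed by $\mathrm{KILL}_b$. Each vertex of $B(b)$ other than $b$ has been replaced by $n$ copies, attached to the rest of the graph as the original was. In particular, each box $c<b$ has become $n$ boxes $(c,1),\dots,(c,n)$.

A layout $X$ for $G$ with $X_b=\{1,\dots,n\}$ gives a layout $X'$ for $G'$, in which $X'_{(c,i)}$ is the part of $X_c$ lying over $i$. Every layout for $G'$ arises in this way. A position with $b$-component $i$ is the same as a position of the $i$th copy, so $G[X]\cong G'[X']$. The same applies to $H$ and to the boundary.

By the expansion-normal form of [1, §6.2.2], every concrete instance is reached by finitely many such blocks of operations, and so has the stated form. Conversely, passing from $X$ to $X'$ reduces $|X|$ if $n>0$, and reduces $|P|$ without changing $|X|$ if $n=0$. Repeating this step therefore terminates, at $G[X]\approx H[X]$. ∎

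### 2.2 Diagonalisable Valuations

A valuation $v$ assigns a space $\mathbb C^d$ to each wire type and a tensor to each generator at each arity. The value of a string graph is the contraction of these tensors. A !-graph equation *holds under* $v$ if both sides of every concrete instance have the same value, scalars included.

**Definition 2.4 (Diagonalisable Valuation).** A generator has *rank at most* $r$ if there are scalars $\alpha_s$ and vectors or covectors $e_{s,j}$ such that its value, when port $j$ carries $d_j$ wires, is always
$$\sum_{s=1}^{r}\alpha_s\bigotimes_j e_{s,j}^{\otimes d_j}.$$
A valuation is *diagonalisable* if every generator has finite rank. It is *$r$-bounded* if all ranks and all dimensions are at most $r$.

**Example 2.5.** Every fixed-arity generator has finite rank. A Z spider with phase $\phi$ is $|0\cdots0\rangle\langle0\cdots0|+e^{i\phi}|1\cdots1\rangle\langle1\cdots1|$, and an X spider has the same form in another basis. An H-box with label $z$ is the all-ones tensor plus $(z-1)|1\cdots1\rangle\langle1\cdots1|$. So the ZX- and ZH-calculi have $2$-bounded valuations.

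## 3 Spin Systems

Our argument passes through objects that are awkward to draw, so we work with partition functions. Fix a poset $P$ and a field $K$. A *shape* is a non-empty family $\mathcal U$ of upsets that contains every upset included in one of its members.

**Definition 3.1 (Spin System).** A *spin system* of shape $\mathcal U$ consists of:

- finitely many *variables*, each with a scope in $\mathcal U$ and a finite non-empty range, and each marked *free* or *bound*;
- finitely many *factors*, each with a scope $U\in\mathcal U$ and each a $K$-valued function of the variables whose scopes are contained in $U$.

An *assignment* on a layout $X$ gives a variable of scope $V$ a value at each position in $X(V)$. For an assignment $\lambda$ to the free variables, the *partition function* is
$$Z(X,\lambda)=\sum_\sigma\ \prod_{\varphi}\ \prod_{p\in X(\mathrm{scope}\,\varphi)}\varphi\big((\sigma,\lambda)|p\big).$$
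Here $\sigma$ runs over assignments to the bound variables, $\varphi$ runs over factors, and $|p$ reads each variable at the appropriate restriction of $p$.

The system is *closed* if it has no free variables, and *null* if $Z$ is identically zero.

**Lemma 3.2.** *For a fixed shape and fixed free variables, partition functions are effectively closed under products, linear combinations and automorphisms of $K$.*

*Proof.* For a product, take the disjoint union of the bound variables and of the factors. A scalar is a factor of scope $\varnothing$. An automorphism can be applied to each factor.

For a sum, take the disjoint union again and add a bound variable $h\in\{1,2\}$ of scope $\varnothing$. When $h\ne i$, replace the factors of system $i$ by $1$ and use further factors to force its bound variables to fixed default values. ∎

**Lemma 3.3.** *Given $G\approx H$ and a diagonalisable valuation with parameters in $K$, we can construct a spin system whose values $Z(X,\lambda)$ are the entries of $v(G[X])-v(H[X])$. Its shape is generated by the scopes of $G$ and $H$.*

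*Proof.* Give each wire-vertex of $G$ a variable ranging over the basis of its type, free for boundary vertices and bound otherwise. Give each node-vertex a bound variable $s$, ranging over the summands in Definition 2.4, and a factor $\alpha_s$.

An edge between wire-vertices contributes a factor testing that their variables are equal. An edge at port $j$ of a node contributes the coordinate of $e_{s,j}$ selected by its wire-vertex. Every variable and factor takes the scope of the vertex or edge it came from.

The partition function is then the contraction defining $v(G[X])$. Do the same for $H$, and subtract using Lemma 3.2. ∎

To treat all phases simultaneously, we need fields containing indeterminates. Call $K$ *admissible* if it is an explicitly given finite Galois extension of $F=\mathbb Q(t_1,\dots,t_e)$, where $e\ge0$. We use the standard algorithms for factorising polynomials over such fields and for computing the minimal primes of polynomial ideals [11]. In particular, an explicitly given finitely generated field of characteristic zero can be embedded in an admissible one.

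A primitive $k$th root of unity has the same degree over $F$ as over $\mathbb Q$. So the roots of unity in $K$ form a finite group $\mu$, which we can compute. We write $N=|\mu|$. The group
$$\Gamma=\{z^N:z\in K^\times\}$$
is torsion-free, since if $z^N$ is a root of unity then $z\in\mu$ and $z^N=1$.

**Lemma 3.4.** *From a spin system over an admissible field we can compute a closed system of the same shape that is null if and only if the original is.*

*Proof.* Let $\omega$ run over a basis of $K$ over $F$, and put
$$Z'(X)=\sum_\lambda\sum_\omega\big(\mathrm{Tr}_{K/F}(\omega Z(X,\lambda))\big)^2.$$
The trace is a sum of Galois conjugates, so the inner sum is a partition function by Lemma 3.2. Summing over $\lambda$ simply marks the free variables as bound.

A sum of squares in $F$ vanishes only when every term does, and the trace form is non-degenerate. Hence $Z'(X)=0$ exactly when $Z(X,\lambda)=0$ for all $\lambda$. ∎

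## 4 Eliminating Overlaps

In this section $K$ is admissible. We will simplify a system by removing a maximal member of its shape. The difficult case is a scope with two minimal boxes, where a factor joins the copies of one box to the copies of the other in complete bipartite blocks.

### 4.1 Complete Bipartite Sums

If the joining factor takes only roots of unity and zero as values, the two sides of a block can be separated.

**Lemma 4.1.** *Let $T_1,T_2$ be finite sets and let $Q:T_1\times T_2\to\mu\cup\{0\}$. We can compute finitely many $\gamma_h\in K$, $f_h:T_1\to K$ and $g_h:T_2\to K$ such that*
$$\prod_{i,j}Q(t_i,t'_j)=\sum_h\gamma_h\prod_i f_h(t_i)\prod_j g_h(t'_j)$$
*for all finite, possibly empty, families $(t_i)$ in $T_1$ and $(t'_j)$ in $T_2$.*

*Proof.* Let $(f_h,g_h)$ run over all pairs of functions with values in $\mu\cup\{0\}$. Both sides depend only on the number of times each element of $T_1$ and $T_2$ occurs. Neither changes when a positive number of occurrences is increased by $N$. So it suffices to match the two sides when all these numbers lie in $\{0,\dots,N\}$.

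This is a linear system for the $\gamma_h$. Its matrix is a tensor power of the Vandermonde matrix $(z^k)$, with $z\in\mu\cup\{0\}$ and $0\le k\le N$, and so is invertible. ∎

For other factors we need the Skolem–Mahler–Lech theorem [10] in the following form. In characteristic zero, suppose that $b_1,\dots,b_l,z_1,\dots,z_l$ are non-zero, with $l\ge1$, and that no $z_i/z_j$ with $i\ne j$ is a root of unity. Then $\sum_i b_iz_i^k=0$ for only finitely many $k\in\mathbb N$.

For a finite set $R$, let $K[\Gamma^R]$ be the group algebra, with basis elements $\langle g\rangle$. It is an integral domain, because $\Gamma^R$ is torsion-free and abelian. Each $k\in\mathbb N^R$ gives a homomorphism of $K$-algebras
$$\mathrm{ev}_k:K[\Gamma^R]\to K,\qquad\langle g\rangle\mapsto\prod_{x\in R}g_x^{k_x}.$$

**Lemma 4.2.** *If $D\subseteq\mathbb N$ is infinite and $\Psi\in K[\Gamma^R]$ is non-zero, then $\mathrm{ev}_k(\Psi)\ne0$ for some $k\in D^R$.*

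*Proof.* We use induction on $|R|$, the empty case being trivial. Collect the terms of $\Psi$ by their last coordinate $z\in\Gamma$, with coefficients $\Psi_z$. Choose the other coordinates of $k$ so that some $\Psi_z$ has a non-zero value. The Skolem–Mahler–Lech theorem then excludes only finitely many choices for the last coordinate. ∎

The next result is the central step. It says that when complete bipartite sums cancel at every size, the terms cancel separately for each pattern of edge weights, taken up to roots of unity.

Let $S$, $R$ and $C$ be finite sets. Suppose each *row* $x\in R$ and each *column* $y\in C$ has a finite set of states, $T_x$ or $T_y$. For each $s\in S$, suppose we have a scalar $\kappa_s$ and $K$-valued functions $w_{sx}$ on $T_x$, $u_{sy}$ on $T_y$ and $A_{sxy}$ on $T_x\times T_y$. Taking $m_x$ copies of row $x$ and $n_y$ copies of column $y$ gives
$$\mathcal F(m,n)=\sum_s\kappa_s\sum_{(\tau_{xi}),(\rho_{yj})}\ \prod_{x,i}w_{sx}(\tau_{xi})\prod_{y,j}u_{sy}(\rho_{yj})\prod_{x,i,y,j}A_{sxy}(\tau_{xi},\rho_{yj}),$$
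where $1\le i\le m_x$, $1\le j\le n_y$, $\tau_{xi}\in T_x$ and $\rho_{yj}\in T_y$.

**Proposition 4.3.** *If $\mathcal F(m,n)=0$ for all $m\in\mathbb N^R$ and $n\in\mathbb N^C$, then for every $L\in\Gamma^{R\times C}$,*
$$\sum_s\kappa_s\sum_{(\tau_x),(\rho_y)}\prod_xw_{sx}(\tau_x)\prod_yu_{sy}(\rho_y)\prod_{x,y}A_{sxy}(\tau_x,\rho_y)\,\mathbf 1\big[A_{sxy}(\tau_x,\rho_y)^N=L_{xy}\big]=0.\tag{1}$$

*Proof.* We start by summing out the columns. Let $a_{xt}$ be the number of copies of row $x$ in state $t$, so that $\sum_ta_{xt}=m_x$, and put
$$M_s(a)=\kappa_s\prod_x\binom{m_x}{(a_{xt})_t}\prod_tw_{sx}(t)^{a_{xt}},\qquad f_{sy}(a)=\sum_{\rho\in T_y}u_{sy}(\rho)\prod_{x,t}A_{sxy}(t,\rho)^{a_{xt}}.$$
Then $\mathcal F(m,n)=\sum_{s,a}M_s(a)\prod_yf_{sy}(a)^{n_y}$. The functions $n\mapsto\prod_yz_y^{n_y}$, for distinct $z\in K^C$, are linearly independent. So for every $m$ and $z$,
$$\sum_{(s,a)\,:\ f_{sy}(a)=z_y\text{ for all }y}M_s(a)=0.\tag{2}$$

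Next, for each choice $\tau=(\tau_x)$ of one state per row, define an element of $K[\Gamma^R]$ by
$$\Phi_{s\tau y}=\sum_{\rho\in T_y}u_{sy}(\rho)\Big(\prod_xA_{sxy}(\tau_x,\rho)\Big)\Big\langle\big(A_{sxy}(\tau_x,\rho)^N\big)_{x\in R}\Big\rangle,$$
omitting those $\rho$ for which the product is zero. Call $(s,\tau)$ and $(s',\tau')$ *equivalent* if $\Phi_{s\tau y}=\Phi_{s'\tau'y}$ for all $y$. The left side of (1) is
$$\sum_{s,\tau}\kappa_s\prod_xw_{sx}(\tau_x)\prod_y\big(\text{coefficient of }\langle(L_{xy})_x\rangle\text{ in }\Phi_{s\tau y}\big),$$
and the last product is constant on equivalence classes. It therefore suffices to show that, for each class $\mathcal C$,
$$\Delta=\sum_{(s,\tau)\in\mathcal C}\kappa_s\prod_xw_{sx}(\tau_x)$$
is zero.

Suppose that $\Delta\ne0$. Let $O$ be the subring of $K$ generated by the $\kappa_s$, the values of the $w_{sx}$, $1/N$ and $1/\Delta$, and let $\mathfrak m$ be a maximal ideal of $O$. As $O$ is a finitely generated ring, $O/\mathfrak m$ is a finite field. Its order $q$ is coprime to $N$, so
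$$D=\{k\in\mathbb N:1+Nk\text{ is a power of }q\}$$
is infinite. Apply Lemma 4.2 to the product of all non-zero differences $\Phi_{s\tau y}-\Phi_{s'\tau'y}$. We obtain $k\in D^R$ such that inequivalent pairs have different vectors $(\mathrm{ev}_k\Phi_{s\tau y})_y$.

Now take $m_x=1+Nk_x$. Since $m_x$ is a power of $q$, its multinomial coefficients vanish modulo $\mathfrak m$ unless all copies of row $x$ are in the same state. So only those $a$ with $a_{x\tau_x}=m_x$ for some $\tau$ and all $x$ survive modulo $\mathfrak m$. For such an $a$,
$$M_s(a)\equiv\kappa_s\prod_xw_{sx}(\tau_x)\pmod{\mathfrak m},\qquad f_{sy}(a)=\mathrm{ev}_k\Phi_{s\tau y}.$$
The second relation is an exact equality in $K$. Let $z$ be the vector belonging to $\mathcal C$, and reduce (2) modulo $\mathfrak m$. The surviving terms are precisely the members of $\mathcal C$, so $\Delta\in\mathfrak m$. This is impossible, as $\Delta$ is a unit of $O$. ∎

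### 4.2 Removing a Scope

**Proposition 4.4.** *Let $U$ be a maximal member of a shape $\mathcal U$, and suppose $U$ has one or two minimal elements. From a closed system of shape $\mathcal U$, we can compute a system of shape $\mathcal U\setminus\{U\}$ that is null if and only if the original is.*

*Proof.* By maximality, variables of scope $U$ are read only by factors of scope $U$. Multiply these factors together and sum out those variables. This leaves a single factor $A$ of scope $U$, which reads only variables of smaller scope. Let $W(\sigma)$ be the product of all the other factors over all their positions, so that
$$Z(X)=\sum_\sigma W(\sigma)\prod_{p\in X(U)}A(\sigma|p).$$

*One minimal element.* Let $c$ be the minimal element and let $V=U\setminus\{c\}$. No other member of $\mathcal U$ contains $c$ or a box below it. If $n_q$ is the number of elements of $X_c$ lying over $q\in X(V)$, then
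$$Z(X)=\sum_\sigma W(\sigma)\prod_{q\in X(V)}A(\sigma|q)^{n_q}.$$
The numbers $n_q$ can be chosen arbitrarily without affecting $W$, by taking the sets for boxes strictly below $c$ to be empty.

If $A$ takes $l$ distinct values, every power of $A$ is a linear combination of $A^0,\dots,A^{l-1}$. So $Z$ is null if and only if it vanishes whenever all $n_q<l$. The required system replaces $A$ by a free variable $n\in\{0,\dots,l-1\}$ and a factor $A^n$, both of scope $V$.

*Two minimal elements.* Let these be $c$ and $d$. For $L:X(U)\to\Gamma$, put
$$Z(X;L)=\sum_\sigma W(\sigma)\prod_{p\in X(U)}A(\sigma|p)\,\mathbf 1\big[A(\sigma|p)^N=L(p)\big].$$
We claim that
$$Z\text{ is null}\iff Z(X;L)=0\text{ for all }X\text{ and }L.\tag{3}$$
The right-hand condition is sufficient, because $Z(X)=\sum_LZ(X;L)$.

For the converse, fix $X$. By maximality, $U$ is the only member of $\mathcal U$ containing both $c$ and $d$. A box below both therefore belongs to no member, and we may assume its set is empty.

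Given $m\in\mathbb N^{X_c}$ and $n\in\mathbb N^{X_d}$, form a layout $X^{m,n}$ as follows. Replace each $x\in X_c$, together with everything lying over it, by $m_x$ copies. Likewise replace each $y\in X_d$, together with everything lying over it, by $n_y$ copies. The maps preserve the number of the copy where this applies, and are otherwise those of $X$.

An assignment on $X^{m,n}$ splits into three parts:

- an assignment $s$ to the variables whose scopes contain neither $c$ nor $d$;
- for each copy of $x\in X_c$, a state $\tau$, giving the values of variables at positions whose $c$-component is that copy;
- for each copy of $y\in X_d$, a similar state $\rho$.

A factor whose scope contains neither box depends only on $s$. A factor whose scope contains just one of them depends on $s$ and on a single state. These factors give $\kappa_s$, $w_{sx}$ and $u_{sy}$.

A position in $X(U)$ is a pair $(x,y)$ agreeing on the common ancestors of $c$ and $d$. On such pairs $A$ gives $A_{sxy}$, and on all other pairs we set $A_{sxy}=1$. Then $Z(X^{m,n})=\mathcal F(m,n)$, with $R=X_c$ and $C=X_d$. Extend $L$ by $1$ on the other pairs. If $Z$ is null, Proposition 4.3 gives $Z(X;L)=0$, which proves (3).

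It remains to express the right side of (3) without using $U$. Put
$$U_1=U\setminus\{d\},\qquad U_2=U\setminus\{c\},\qquad U_0=U\setminus\{c,d\}.$$
Let $T_1$ be the set of joint values of the variables with scope contained in $U_1$, and $T_2$ the set of joint values of the remaining variables with scope contained in $U_2$. Then $A$ is a function on $T_1\times T_2$.

Introduce free variables $\lambda_1\in T_1$ of scope $U_1$ and $\lambda_2\in T_2$ of scope $U_2$. Replace $A$ by the factor
$$Q\big((t_1,\lambda_1),(t_2,\lambda_2)\big)=\begin{cases}A(t_1,t_2)/A(\lambda_1,\lambda_2)&\text{if this is defined and lies in }\mu,\\0&\text{otherwise,}\end{cases}$$
and call the resulting partition function $Z'$. If some $A(\lambda|p)$ is zero, then $Z'(X,\lambda)=0$. Otherwise
$$Z'(X,\lambda)\prod_{p\in X(U)}A(\lambda|p)=Z(X;L_\lambda),\qquad\text{where }L_\lambda(p)=A(\lambda|p)^N.$$
Every $L$ with $Z(X;L)\ne0$ is some $L_\lambda$: take a non-zero term $\sigma$, and let $\lambda_1$ and $\lambda_2$ record its values. So by (3), $Z$ is null if and only if $Z'$ is.

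Finally, the positions in $X(U)$ over $q\in X(U_0)$ are all the pairs of a position in $X(U_1)$ and a position in $X(U_2)$ over $q$. We can therefore apply Lemma 4.1 to $Q$ over each $q$. This replaces $Q$ by a bound variable $h$ of scope $U_0$ and factors $\gamma_h$, $f_h$, $g_h$ of scopes $U_0$, $U_1$, $U_2$. The function $Z'$ is unchanged, and the scope $U$ is no longer used. ∎

**Theorem 4.5.** *Nullity is decidable for spin systems over admissible fields whose scopes contain no antichain of size three.*

*Proof.* Take the shape generated by the scopes. Each of its non-empty members has one or two minimal elements. Apply Lemma 3.4 and Proposition 4.4 alternately until the shape is $\{\varnothing\}$ and the system is closed. The partition function is then a single element of $K$, which we compute. ∎

## 5 A Complete Logic in Width Two

Theorem 4.5 and Lemma 3.3 already decide equations of width two under diagonalisable valuations with algebraic parameters. Because they also allow indeterminates, we obtain a bound that serves for all complex parameters at once.

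**Theorem 5.1.** *Given an equation $G\approx H$ of width at most two and an integer $r\ge1$, we can compute an integer $\ell(G\approx H,r)$ with the following property. For every $r$-bounded valuation $v$, the equation holds under $v$ if and only if*
$$v(G[X])=v(H[X])\quad\text{for all layouts with }|X|\le\ell(G\approx H,r).$$

*Proof.* There are finitely many choices of dimensions for the wire types in the equation. We treat each separately and take the largest bound.

Let $\theta$ list indeterminates for the scalars $\alpha_s$ and the coordinates of the $e_{s,j}$, with $r$ summands for each generator in the equation. Every entry of $v(G[X])-v(H[X])$ is a polynomial in $\theta$ with integer coefficients. Let $I_n\subseteq\mathbb Q[\theta]$ be the ideal generated by these entries for $|X|\le n$, and let $I=\bigcup_nI_n$.

For $n=0,1,\dots$ in turn, compute the minimal primes $\mathfrak p$ of $I_n$. Embed the fraction field of each $\mathbb Q[\theta]/\mathfrak p$ in an admissible field. With the images of $\theta$ as parameters, Lemma 3.3 and Theorem 4.5 decide whether $I\subseteq\mathfrak p$. Stop when this holds for every minimal prime.

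By Hilbert's basis theorem $I_n=I$ for some $n$, so the search stops. When it does, $I\subseteq\sqrt{I_n}$. Every complex zero of $I_n$ is then a zero of $I$, and Lemma 2.3 completes the proof. ∎

**Remark 5.2.** The same proof applies to the assertion that the two sides of every instance are linearly dependent. The relevant $2\times2$ minors form a partition function with two copies of the free variables.

We can now return to the logic. Following [1, §6.1], let $\tilde E$ be the set of concrete instances of the equations in $E$. Write $E\models G\approx H$ if every concrete instance of $G\approx H$ is derivable from $\tilde E$. Merry's soundness theorems say that $E\vdash G\approx H$ implies $E\models G\approx H$.

Call $E$ *complete for* $v$ if the string graph equations derivable from $\tilde E$ are exactly those that hold under $v$. The axiomatisations in [7, 8] give examples, once their convention that only connectivity matters is written out as equations.

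For such an $E$, with $v$ being $r$-bounded, we add the following rule. It has finitely many premises, and they can be computed from its conclusion.
$$(\mathrm{Bound})\quad\frac{E\vdash G[X]\approx H[X]\quad\text{for all }|X|\le\ell(G\approx H,r)}{E\vdash G\approx H}$$
The conclusion must have width at most two and no fixed boxes. The rule is stated for $E$ itself, without additional inductive hypotheses.

**Theorem 5.3.** *Let $E$ be complete for an $r$-bounded valuation $v$. Merry's logic remains sound when Bound is added. For an equation $G\approx H$ of width at most two, the following are equivalent:*

1. *$E\vdash G\approx H$ in the extended logic;*
2. *$E\models G\approx H$;*
3. *$G\approx H$ holds under $v$.*

*Proof.* Statements 2 and 3 are equivalent, in any width, because $E$ is complete for $v$. If the premises of Bound hold under $v$, so does its conclusion, by Theorem 5.1. Together with the soundness of the rules in [1], this shows that the extended logic is sound, and so 1 implies 2.

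If 2 holds, each premise of Bound is derivable from $\tilde E$. The members of $\tilde E$ are derivable from $E$ by Copy, Drop and Kill. One application of Bound then gives 1. ∎

For instance, the generalised bialgebra law has width two, so its scalar-exact form falls under this theorem. So does every other identity of the ZX- or ZH-calculus with that arrangement of boxes, whatever the boxes contain.

## 6 Limits of Completeness

### 6.1 Encoding Constraints

**Definition 6.1 (Universal Valuation).** A valuation is *universal* if it includes the variable-arity qubit Z spider, and there are string graphs whose values are the NAND gate, $\langle1|$ and $\langle0|-\langle1|$.

The ZH-calculus and the Clifford+T ZX-calculus can express every integer matrix between qubit spaces [7, 8], so both are universal.

**Lemma 6.2.** *Fix a universal valuation. From a closed spin system with factors valued in $\{0,1,-1\}$, we can construct in elementary time a !-graph equation that holds if and only if the system is null. It has the same poset, and its scopes are among those of the system and $\varnothing$.*

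*Proof.* Encode the variables in bits, with factors excluding unused codes. Represent each bit by a Z spider lying in exactly the boxes of its scope.

For each factor $\varphi$, build a Boolean circuit computing $\mathbf 1[\varphi\ne0]$ and $\mathbf 1[\varphi=-1]$. Use NAND for the gates, Z spiders for copying, and a Z spider with one leg in $\langle1|$ for the constant $1$. Plug the two outputs into $\langle1|$ and $\langle0|-\langle1|$ respectively. Place the circuit and its input wires in the boxes of the scope of $\varphi$, and attach these wires to the spiders of the bits it reads.

Only variable-arity edges of those spiders leave a box, so this is a !-graph $G$, and $v(G[X])=Z(X)$. For the other side, take the same poset with empty boxes, and a one-legged Z spider plugged into $\langle0|-\langle1|$. Its value is $0$. ∎

A universally quantified constraint is simply a factor valued in $\{0,1\}$. For existential constraints we use the negative-weight device of Van den Broeck, Meert and Darwiche [18]. Let $y$ be a bit of scope $V$ and $x$ a bit of scope $V\cup\{c\}$; either may be the constant $1$. For $q\in X(V)$,
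$$\mathbf 1\Big[y(q)=\bigvee_{p|V=q}x(p)\Big]=\sum_{z\in\{0,1\}}\eta(y(q),z)\prod_{p|V=q}\mathbf 1[z=0\text{ or }x(p)=0],\tag{4}$$
where $\eta(0,0)=0$, $\eta(0,1)=\eta(1,0)=1$ and $\eta(1,1)=-1$. This constraint therefore needs only one more variable and two factors, with no new scopes.

### 6.2 Three Overlapping !-Boxes

We use the theorem of Gurevich and Koryakov [12] that it is undecidable whether a finite set of Wang tiles can tile some torus. The sets that can are recursively enumerable, so those that cannot are not.

**Theorem 6.3.** *Under a universal valuation, the valid equations with three non-nested !-boxes are not recursively enumerable. Hence every sound logic with recursively enumerable theorems misses one of them.*

*Proof.* Take a tile set with matching relations $\mathrm{Hor}$ and $\mathrm{Ver}$, and three non-nested boxes $a,b,c$. Let $i,j,k$ range over $X_a,X_b,X_c$. We use tile-valued variables $t(i,j)$, $t'(k,j)$, $t''(i,k)$ and bits $e(i,k)$, $s(i,k)$, $e'(j,k)$, $s'(j,k)$, with the scopes indicated by their arguments.

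For all $i,j,k$, require
$$e(i,k)\Rightarrow t'(k,j)=t(i,j),\qquad s(i,k)\Rightarrow\big(t(i,j),t'(k,j)\big)\in\mathrm{Hor},$$
$$e'(j,k)\Rightarrow t''(i,k)=t(i,j),\qquad s'(j,k)\Rightarrow\big(t(i,j),t''(i,k)\big)\in\mathrm{Ver}.$$
Using (4), also require that $X_c$ is non-empty and that
$$\forall i\,\exists k\ s(i,k),\qquad\forall k\,\exists i\ e(i,k),\qquad\forall j\,\exists k\ s'(j,k),\qquad\forall k\,\exists j\ e'(j,k).$$
The partition function counts the solutions of these constraints on $X$.

A torus tiling can be repeated to give one of size $n\times n$. This gives a solution with all three sets equal to $\mathbb Z/n$, with $e,e'$ being equality, $s,s'$ being the successor relation, and $t'=t''=t$.

Conversely, suppose we have a solution. Then $X_a$ and $X_b$ are non-empty. For each $i$, choose $k$ with $s(i,k)$ and then $g(i)$ with $e(g(i),k)$. It follows that $(t(i,j),t(g(i),j))\in\mathrm{Hor}$ for all $j$. Similarly, there is $h:X_b\to X_b$ with $(t(i,j),t(i,h(j)))\in\mathrm{Ver}$ for all $i,j$. Restricting $t$ to a cycle of $g$ and a cycle of $h$ gives a tiled torus.

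The system is thus null exactly when no torus can be tiled, and Lemma 6.2 applies. ∎

In particular, let $E$ be a recursively enumerable theory that is complete for the Clifford+T ZX-calculus. There is an equation with three boxes such that $E\models G\approx H$, but which Merry's logic cannot derive, even with !-box induction. The same is true of any effective sound extension, so Theorem 5.1 also fails in width three.

### 6.3 The Size of the Bound

The procedure of Section 4 takes at most $|P|^2$ rounds. Over a fixed number field, each round costs a bounded number of exponentials. We show that the resulting tower cannot be replaced by one of fixed height.

We use the modal logic $\mathbf K\times\mathbf K$. Its formulas are evaluated on a product of two Kripke frames, with a modality $\Diamond_1$ or $\Diamond_2$ moving in each coordinate. Its satisfiability problem is not elementary [13], and every satisfiable formula is satisfiable in a product of finite frames [14, Chapter 6].

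**Theorem 6.4.** *Under a universal valuation, validity of equations of width two is not decidable in elementary time. The size of the smallest failing layout is not bounded by any elementary function of the size of the equation.*

*Proof.* Let $\psi$ be a formula of length $n$. Unravelling the two finite frames shows that $\psi$ is satisfiable if and only if it can be made true at the root of a product of two finite trees of height at most $n$.

Take two chains of boxes $a_1>\dots>a_n$ and $b_1>\dots>b_n$. A layout is exactly a pair of such trees. A position of scope $U_{kl}=\{a_1,\dots,a_k,b_1,\dots,b_l\}$ is a pair of nodes at depths $k$ and $l$.

For each subformula and each $0\le k,l\le n$, take a bit of scope $U_{kl}$. Impose the truth tables of the Boolean connectives, and use (4) for the modalities. At the last level of a chain, the corresponding $\Diamond$-formulas are required to be false. Finally, require $\psi$ to be true at $U_{00}$.

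The partition function counts the interpretations of the propositional letters that satisfy $\psi$ at the root. So the system is null exactly when $\psi$ is unsatisfiable, and Lemma 6.2 gives the first assertion. An elementary bound on failing layouts would allow an exhaustive search in elementary time, which gives the second. ∎

### 6.4 The W Spider

The W spider of the ZW-calculus [9] is the variable-arity qubit tensor whose entry is $1$ when exactly one leg carries $1$, and $0$ otherwise. The value of a closed graph of W spiders is its number of perfect matchings. This is enough to encode arithmetic.

**Theorem 6.5.** *The valid equations of width at most two built from W spiders alone are not recursively enumerable.*

*Proof.* By Matiyasevich's theorem [15], the systems with no solution in $\mathbb N$ are not recursively enumerable, even when every equation has one of the forms $z_i=1$, $z_i+z_j=z_l$ or $z_iz_j=z_l$, with $i,j,l$ distinct.

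Take a top-level box $a_i$ for each unknown, and read $z_i$ as $|X_{a_i}|$. Build $G$ from a separate group of nodes for each equation. Each wire has as its scope the union of the scopes of its ends.

- For $z_i=1$, join a node of scope $\{a_i\}$ to a node of scope $\varnothing$. The instance is the complete bipartite graph $K_{z_i,1}$.
- For $z_i+z_j=z_l$, join nodes of scopes $\{a_i\}$ and $\{a_j\}$ to a node of scope $\{a_l\}$. The instance is $K_{z_i+z_j,\,z_l}$.
- For $z_iz_j=z_l$, add a new box $c<a_i$. Join a node of scope $\{c,a_i\}$ to one of scope $\{a_i,a_j\}$. Join a second node of scope $\{c,a_i\}$ to one of scope $\{a_l\}$.

In the last case, let $n_x$ be the number of elements of $X_c$ over $x\in X_{a_i}$. The instance consists of a copy of $K_{n_x,z_j}$ for each $x$, together with $K_{\sum_xn_x,\,z_l}$.

A complete bipartite graph has a perfect matching exactly when its sides have equal size. So some $G[X]$ has a non-zero value if and only if the system has a solution. Every scope has width at most two. Now equate $G$ with a legless W spider, whose value is $0$, accompanied by the same poset of empty boxes. ∎

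## 7 Related Work

Miller-Bakewell's theorem [6] is the closest predecessor of Theorem 5.1, and the case of one minimal element in Proposition 4.4 is a version of his dimension argument. Where his result applies, it gives an explicit bound and also covers ZW. He notes that some non-separated diagrams can be rewritten into separated ones; our result requires no such rewriting. Chuklanov [22] uses weighted automata to decide equivalence of certain circuit families, again with a bounded interface between the repeated parts.

Kissinger and Quick [4] recast !-box induction within a first-order logic and proved it sound. Kissinger and Zamdzhiev [5] studied !-graphs with *trivial overlap*, in which two non-nested boxes share only wires running from one to the other. Since a wire has two ends, all such !-graphs have width at most two.

Nullity of spin systems is related to homomorphism indistinguishability. Curticapean, Neuen, Nikabadi, Seppelt and Young [21] give algorithms for deciding this for graphs over definable classes of bounded cliquewidth. In our setting the edge weights are arbitrary complex numbers and may generate an infinite group, which is the difficulty that Proposition 4.3 addresses. The grouping in (2) is the standard interpolation of Dyer and Greenhill [16], and cancellation of symmetric configurations modulo a prime is familiar from modular counting [17].

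A change of behaviour between two and three variables also occurs in weighted model counting [23], cylindric algebra [19] and products of modal logics [20]. The proof of Theorem 6.3 adapts the usual idea from undecidability proofs of this kind, in which a third coordinate transports values between the other two.

## 8 Conclusions and Further Work

We have given a converse to the soundness theorem for !-graphs. For theories that are complete for a diagonalisable model, one finitary rule proves every valid equation of width at most two, regardless of nesting and phases. For universal models, three overlapping boxes already rule out any effective complete logic. For the W spider, the same happens in width two.

### 8.1 Further Work

We have not shown that Bound is derivable from !-box induction. Whether induction alone is complete in width two, for a suitable finite axiomatisation, remains open.

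Theorems 6.4 and 6.5 both use nesting. For non-nested boxes of width two, it would be useful to have a small explicit bound in the diagonalisable case, and to know whether the ZW-calculus is decidable.

Finally, Theorem 6.3 needs a universal valuation. It leaves open whether the phase-free and Clifford fragments of the ZX-calculus admit complete logics in every width.
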